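\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}[1]{\langle #1\rangle}
\newcommand{\out}{\mathit{out}}
\newcommand{\row}{\mathit{row}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Learning One-Clock Timed Automata\\ without Guessing Resets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Learning One-Clock Timed Automata without Guessing Resets}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of An, Chen, Zhan, Zhan and Zhang that deterministic one-clock timed automata can be learned from membership and equivalence queries. For a \emph{smart} teacher, who reveals clock resets, we use a plain observation table over half-integer clock values and obtain smaller query bounds than the original ones. For a \emph{normal} teacher, the original algorithm searches through exponentially many guesses of the resets. We replace this search by one rule: reset the clock unless two membership queries show that the target has kept it. The resulting algorithm has polynomial complexity.
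\end{abstract}

\section{Introduction}\label{sec:intro}

Angluin's $L^*$ algorithm~\cite{Angluin87} identifies a regular language with polynomially many membership and equivalence queries. Rivest and Schapire~\cite{RS93} showed that it is enough to extract one distinguishing suffix from each counterexample. The framework has since been carried over to many other models, among them automata over infinite alphabets~\cite{MM14,DD17}.

Timed automata~\cite{AD94} raise two further problems. Their timed actions form an infinite alphabet, and their clock resets cannot be observed. An, Chen, Zhan, Zhan and Zhang~\cite{ACZZZ20} treated both problems for deterministic one-clock timed automata (DOTAs). Suppose that the target has $n$ locations, $m$ actions and largest constant $\kappa$, and that counterexamples have length at most $h$. With a smart teacher, their learner returns a correct automaton with at most $n(2\kappa+2)$ locations. Their bounds are $mn^2(2\kappa+2)^3$ equivalence queries and $\mathcal{O}(hmn^3\kappa^4)$ membership queries, the latter becoming $\mathcal{O}(mn^5\kappa^4)$ for $h\le n^2$ \cite[Theorem~5 and Sect.~3.5]{ACZZZ20}. With a normal teacher, their learner succeeds at exponential cost \cite[Theorem~6]{ACZZZ20}.

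Other work on timed models follows two lines. On the passive side, Verwer et al.~\cite{VWW11} identify DOTAs in the limit from labelled data. On the active side, there are algorithms for models whose clock or timer behaviour can be read from the observations, such as event-recording automata~\cite{GJL10} and Mealy machines with one timer~\cite{VEB23}. For hidden resets, Henry et al.~\cite{HJM20} discard reset hypotheses that contradict the observations. Xu et al.~\cite{XAZ22} leave the choice of resets to an SMT solver, and the worst case remains exponential. Waga~\cite{Waga23} and Teng et al.~\cite{TZA24} treat several clocks. Closest to the present paper, Doveri, Ganty and Srivathsan~\cite{DGS26} show that a DOTA language is determined by its half-integral words and a canonical reset function. From this they derive a Myhill--Nerode theorem and algorithms that learn a canonical automaton.

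In this paper, we prove both learnability results of~\cite{ACZZZ20} by means of simpler algorithms, for the same teachers and the same class of hypotheses. With a smart teacher, we need at most $n(2\kappa+2)+\kappa$ equivalence queries and $\mathcal{O}(mn^2\kappa^3+hn\kappa)$ membership queries, and the bound on the number of locations is unchanged. Every counterexample either yields a new location or shows that the largest constant tried so far is too small. No consistency condition, evidence-closure, partition function or intermediate DFA is involved. With a normal teacher, we simulate a smart teacher for a version of the target that resets its clock by default, and we show that this version has to be corrected at most $n\kappa$ times. This gives a polynomial-time algorithm. We know of no earlier polynomial-time bound for the normal teacher.

The two-stage plan, logical-timed words and the use of one representative per clock region come from~\cite{ACZZZ20}. The table and the extraction of a suffix are those of~\cite{Angluin87,RS93}. Half-integral normal forms, and the principle of resetting whenever the future does not need the clock, appear in~\cite{DGS26}. Refuting a reset by observations is the idea of~\cite{HJM20}. Our additions are the direct analysis of counterexamples in Lemma~\ref{lem:ctx} and the reduction in Sect.~\ref{sec:normal}. The proofs, collected in Appendix~\ref{app:proofs}, use no result from the literature.

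Sect.~\ref{sec:prelim} fixes the notation. Sects.~\ref{sec:smart} and~\ref{sec:normal} treat the smart and the normal teacher, respectively, and Sect.~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Complete deterministic one-clock timed automata]
A \emph{COTA} is a tuple $(\Sigma,Q,q_0,F,c,\Delta)$ with a finite set $\Sigma$ of actions, a finite set $Q$ of locations, an initial location $q_0$, accepting locations $F\subseteq Q$, a clock $c$, and a finite set $\Delta$ of transitions. A transition has a source, an action, a guard, a reset bit and a target. Guards are intervals with endpoints in $\N\cup\{\infty\}$. For each source and action, the guards partition $\mathbb{R}_{\ge0}$.
\end{definition}

A DOTA, whose guards are only required to be disjoint, becomes a COTA when a rejecting sink is added. As in~\cite{ACZZZ20}, we take the target to be a COTA $\A$.

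A \emph{state} is a pair $(q,x)\in Q\times\mathbb{R}_{\ge0}$, and runs start in $(q_0,0)$. On the timed action $(\sigma,t)$, the automaton in state $(q,x)$ \emph{reads $\sigma$ at the clock value} $x+t$. It takes the $\sigma$-transition from $q$ whose guard contains $x+t$. The new clock value is $0$ if this transition resets, and $x+t$ otherwise. A \emph{delay-timed word} is a finite sequence of timed actions. Its \emph{verdict} is $+$ if its run ends in $F$, and $-$ otherwise. The words with verdict $+$ in $\A$ form the target language $\Lang$.

A \emph{logical-timed word} $(\sigma_1,\mu_1)\cdots(\sigma_\ell,\mu_\ell)$ lists the clock values $\mu_i$ at which the actions are read, instead of the delays. It is \emph{valid} if each $\mu_i$ is at least the clock value left by the preceding actions. It then describes a unique run.

In a membership query, a \emph{normal teacher} returns the verdict of a delay-timed word. A \emph{smart teacher} receives a logical-timed word instead. She returns its verdict ($-$ if it is invalid) and the reset bits along its longest valid prefix. In an equivalence query, either teacher confirms that a given COTA recognizes $\Lang$, or returns an arbitrary delay-timed word on which it errs. The smart teacher of~\cite{ACZZZ20} also attaches reset bits to counterexamples, but we shall not use them.

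Throughout, $n=|Q|$, $m=|\Sigma|$, the number $\kappa\in\N$ is an upper bound on the constants of $\A$, and $h$ bounds the length of the counterexamples. The learner knows only $\Sigma$. Inside $\mathcal{O}(\cdot)$ we assume $\kappa\ge1$.

For $z\ge0$, let $\{z\}$ be its fractional part. Put $\rd z=z$ if $z\in\N$, and $\rd z=\lfloor z\rfloor+\half$ otherwise. For $K\in\N$, put
\[
\rd z_K=\min\bigl(\rd z,\,K+\half\bigr),\qquad V_K=\{0,\half,1,\dots,K+\half\}.
\]
Both roundings are monotone and vanish only at $0$. The preimages of the $2K+2$ points of $V_K$ under $\rd\cdot_K$ are the \emph{$K$-regions} $[0,0],(0,1),\dots,[K,K],(K,\infty)$ of~\cite{AD94}. A guard of $\A$ contains $z$ if and only if it contains $\rd z_\kappa$.

\section{Learning from a Smart Teacher}\label{sec:smart}

The learner maintains a guess $K$ for the largest constant and asks only about logical-timed words over the finite alphabet $\Sigma\times V_K$.

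\subsection{Membership query}

For a valid logical-timed word $\gamma$, let $x(\gamma)$ be the clock value of $\A$ after $\gamma$, and let $\out(\gamma)$ be the pair consisting of $x(\gamma)$ and the verdict of $\gamma$. For an invalid word, let $\out(\gamma)$ be the symbol $\times$. One membership query determines $\out(\gamma)$, because the reset bits give the clock values and hence reveal the first violation of validity, if there is one.

\begin{definition}[Observation table]
A \emph{table} consists of $K\in\N$ and two finite sets $S,E$ of words over $\Sigma\times V_K$, both containing the empty word $\epsilon$. The \emph{row} of a word $\gamma$ is $\row(\gamma)=(\out(\gamma e))_{e\in E}$. The words in $S$ must be valid and have pairwise distinct rows. The table is \emph{closed} if every valid word $s\alpha$, with $s\in S$ and $\alpha\in\Sigma\times V_K$, has the row of some word in $S$.
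\end{definition}

To \emph{close} a table, the learner adds to $S$, one at a time, words $s\alpha$ that violate this condition.

\subsection{Hypothesis construction}

A closed table defines a hypothesis $\Hy$. Its locations are the words in $S$, the initial one is $\epsilon$, and the accepting ones are those with verdict $+$. For $s\in S$ and $\alpha=(\sigma,v)\in\Sigma\times V_K$, there is one $\sigma$-transition from $s$ whose guard is the $K$-region of $v$.
\begin{itemize}
\item If $v\ge x(s)$, it leads to the word $s'\in S$ with $\row(s')=\row(s\alpha)$, and it resets the clock exactly when $x(s')=0$.
\item If $v<x(s)$, it is a resetting self-loop, which we call a \emph{dummy}.
\end{itemize}

\begin{lemma}\label{lem:hyp}
The hypothesis $\Hy$ is a COTA. Every state $(s,y)$ on a run of $\Hy$ satisfies $\rd y_K=x(s)$, and no run takes a dummy transition.
\end{lemma}

\subsection{Equivalence query and counterexample processing}

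Let $\omega=(\sigma_1,t_1)\cdots(\sigma_\ell,t_\ell)$ be a counterexample to $\Hy$. The learner runs $\Hy$ on $\omega$. Let $\epsilon=s_0,\dots,s_\ell$ be the locations visited, let $z_i$ be the clock value at which $\Hy$ reads $\sigma_i$, and put $\alpha_i=(\sigma_i,\rd{z_i}_K)$. By Lemma~\ref{lem:hyp}, the word $s_{i-1}\alpha_i$ is valid and has the same row as $s_i$. The learner now checks whether
\begin{equation}\label{eq:agree}
\out(\alpha_1\cdots\alpha_p)=\out(s_p)\qquad\text{for all } 0\le p\le\ell .
\end{equation}

\begin{lemma}\label{lem:ctx}
\textup{(a)} If \eqref{eq:agree} fails, then at most $\ell$ further queries find a word $e$ over $\Sigma\times V_K$, of length at most $\ell$, such that the table is no longer closed once $e$ is added to $E$.
\textup{(b)} If \eqref{eq:agree} holds, then $K\ne\kappa$.
\end{lemma}

\subsection{Learning algorithm}

\textbf{Algorithm 1.} Start with $S=E=\{\epsilon\}$ and $K=0$, and repeat the following steps.
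\begin{enumerate}
\item Close the table.
\item Submit $\Hy$ in an equivalence query. If it is correct, return it.
\item If the counterexample violates \eqref{eq:agree}, add the word $e$ of Lemma~\ref{lem:ctx}(a) to $E$. Otherwise, increase $K$ by one.
\end{enumerate}

\begin{theorem}\label{thm:smart}
With a smart teacher, Algorithm~1 terminates and returns a COTA for $\Lang$ with at most $N=n(2\kappa+2)$ locations. It makes at most $N+\kappa$ equivalence queries and $\mathcal{O}(mn^2\kappa^3+hn\kappa)$ membership queries.
\end{theorem}

\begin{example}
Let $\Sigma=\{a\}$ and $\Lang=\{(a,1)\}$, and let every transition of $\A$ reset. The first hypothesis rejects all words. The counterexample $(a,1)$ is rounded to $(a,\half)$ and satisfies \eqref{eq:agree}. So $K$ becomes $1$, and $(a,1)$ enters $S$. The second hypothesis wrongly accepts $(a,0)(a,1)$. This counterexample violates \eqref{eq:agree} and yields the suffix $e=(a,1)$, which separates $(a,0)$ from $\epsilon$. The third hypothesis is correct.
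\end{example}

\subsection{Complexity}\label{sec:complexity}

The proof of Theorem~\ref{thm:smart} shows that $K\le\kappa$ and $|S|,|E|\le N$ at all times. Answers are stored, so the table costs at most $(1+m(2\kappa+2)N)N$ membership queries in total. Each of the fewer than $N+\kappa$ counterexamples costs at most $2h$ more. The sum is $\mathcal{O}(mn^2\kappa^3+hn\kappa)$. For $h\le n^2$ this is $\mathcal{O}(mn^2\kappa^3+n^3\kappa)$, compared with $\mathcal{O}(mn^5\kappa^4)$ in~\cite{ACZZZ20}. The words in $S$ have length less than $N$, so every queried word has length at most $N+h$.

\section{Learning from a Normal Teacher}\label{sec:normal}

Brute force already gives termination at exponential cost. For $j=1,2,\dots$, submit every COTA with $j$ locations whose guards are $j$-regions. This succeeds by the time $j=\max(n,\kappa)$, after $2^{\mathcal{O}(mj^2\log 2j)}$ queries. The purpose of this section is a polynomial bound.

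The learner cannot see a reset, but it can sometimes prove that none took place. It deforms a word in a way that preserves the transitions taken. If the verdict of some continuation changes, then the clock must have remembered the deformation.

Call a delay-timed word $u$ \emph{half-integral} if its delays are multiples of $\half$, and let $0<\theta<1$. Cut the delays of $u$ into slots of length $\half$. Going from right to left through the whole word, give the slots the new lengths $\theta,1-\theta,\theta,1-\theta,\dots$, and call the result $u^\theta$. For a multiple $d\ge0$ of $\half$, put $d^\theta=d$ if $d\in\N$, and $d^\theta=\lfloor d\rfloor+\theta$ otherwise. Then
\begin{equation}\label{eq:warp}
\bigl(u\,(\sigma,d)\bigr)^\theta=
\begin{cases}
u^{\theta}\,(\sigma,d^\theta)&\text{if } d\in\N,\\
u^{1-\theta}\,(\sigma,d^\theta)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}[Types and tests]
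If a half-integral word $u$ leads $\A$ to the state $(q,x)$, its \emph{type} is $(q,\rd x_\kappa)$. A \emph{test} is a pair $(\theta,e)$, where $0<\theta<1$ and $e$ is a delay-timed word. It \emph{marks} $u$ if $u^\theta e$ and $ue$ have different verdicts. A set of tests marks $u$ if one of its members does.
\end{definition}

\begin{lemma}\label{lem:warp}
Let the half-integral word $u$ lead $\A$ to $(q,x)$.
\textup{(a)} The word $u^\theta$ leads $\A$ to $(q,x^\theta)$.
\textup{(b)} Whether a given test marks $u$ depends only on the type of $u$. If it does, then $x\notin\N$ and $x<\kappa$. In particular, at most $n\kappa$ types can be marked.
\end{lemma}

A finite set $T$ of tests defines the following way of reading a delay-timed word $\omega=(\sigma_1,t_1)\cdots(\sigma_\ell,t_\ell)$. We keep a clock $y_i$ of our own and a half-integral copy $u_i$ of the input, starting from $y_0=0$ and $u_0=\epsilon$:
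\begin{equation}\label{eq:run}
\begin{gathered}
z_i=y_{i-1}+t_i,\qquad u_i=u_{i-1}\,\bigl(\sigma_i,\ \rd{z_i}-\rd{y_{i-1}}\bigr),\\
y_i=\begin{cases} z_i&\text{if $T$ marks } u_i,\\ 0&\text{otherwise.}\end{cases}
\end{gathered}
\end{equation}
Each step can be evaluated with $2|T|$ membership queries to the normal teacher.

\begin{lemma}\label{lem:B}
There is a COTA $\B_T$, with at most $n(2\kappa+2)^2$ locations and constants at most $\kappa$, such that on every $\omega$ its successive clock values are $y_0,\dots,y_\ell$, and it accepts $\omega$ if and only if $u_\ell\in\Lang$.
\end{lemma}

Thus the learner can act as a smart teacher for $\B_T$. The language of $\B_T$ may differ from $\Lang$, but every difference exposes a missing mark. Let $\omega_i$ be the suffix of $\omega$ that follows its first $i$ actions. Let $\Theta$ consist of $\half$ and the numbers $\{z_i\}$ and $1-\{z_i\}$ for all $z_i\notin\N$.

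\begin{lemma}\label{lem:progress}
If $\B_T$ and $\A$ disagree on $\omega$, then there are $1\le i\le\ell$ and $\theta\in\Theta$ such that the test $(\theta,\omega_i)$ marks $u_i$, while $T$ does not.
\end{lemma}

\begin{example}
Consider the language $\Lang=\{(a,t_1)(b,t_2)\mid 0<t_1<1,\ t_1+t_2=2\}$ from~\cite{DGS26}. The automaton $\B_\emptyset$ always resets. It wrongly accepts $\omega=(a,0.3)(b,1.2)$, because $u_2=(a,0.5)(b,1.5)\in\Lang$. Here $0.8\in\Theta$, and the test $(0.8,(b,1.2))$ marks $u_1=(a,0.5)$. With this single test, $\B_T$ keeps its clock after $(a,t_1)$ for $0<t_1<1$ and recognizes $\Lang$.
\end{example}

\noindent\textbf{Algorithm 2.} Start with $T=\emptyset$. Run Algorithm~1 on the target $\B_T$, and handle its queries as follows.
\begin{enumerate}
\item To compute $\out$ on $(\sigma_1,\mu_1)\cdots(\sigma_\ell,\mu_\ell)$, evaluate \eqref{eq:run} with $z_i=\mu_i$. The answer is $\times$ if $\mu_i<y_{i-1}$ for some $i$. Otherwise it consists of $y_\ell$ and the verdict of $u_\ell$.
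\item Pass each hypothesis $\Hy$ to the normal teacher, and return it if it is correct. Otherwise, evaluate $\B_T$ on her counterexample $\omega$.
\begin{enumerate}
\item If $\B_T$ and $\Hy$ disagree on $\omega$, give $\omega$ to Algorithm~1 as a counterexample.
\item If they agree, then $\B_T$ and $\A$ disagree on $\omega$. Find a test as in Lemma~\ref{lem:progress} by trying all $i$ and $\theta$, add it to $T$, and restart Algorithm~1.
\end{enumerate}
\end{enumerate}

\begin{theorem}\label{thm:normal}
With a normal teacher, Algorithm~2 terminates and returns a COTA for $\Lang$ with at most $N'=n(2\kappa+2)^3$ locations. It makes at most $(n\kappa+1)(N'+\kappa)$ equivalence queries, and the number of its membership queries is polynomial in $n$, $m$, $\kappa$ and $h$.
\end{theorem}

\paragraph{Complexity analysis.}
The proof of Theorem~\ref{thm:normal} shows that there are at most $n\kappa$ restarts, so $|T|\le n\kappa$. By Sect.~\ref{sec:complexity}, each run of Algorithm~1 asks about $\mathcal{O}(m\kappa N'(N'+h))$ words of length at most $N'+h$. Each answer costs $\mathcal{O}(n\kappa(N'+h))$ queries to the teacher. In addition, each counterexample costs $\mathcal{O}(n\kappa h)$ queries and each restart costs $\mathcal{O}(h^2)$. The total is $\mathcal{O}(mn^3\kappa^6(n\kappa^3+h)^2)$ membership queries.

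If counterexamples have rational delays written in binary, both algorithms run in time polynomial in $n$, $m$, $\kappa$ and the largest bit size of a counterexample. Indeed, every number they compute is a half-integer or is obtained from the delays of one counterexample by addition, subtraction and rounding, and $u^\theta$ is computed action by action from \eqref{eq:warp}.

\section{Conclusion}\label{sec:conclusion}

With a smart teacher, learning a DOTA needs only a closed table over half-integer clock values and a constant that grows on demand. A normal teacher can simulate a smart one after at most $n\kappa$ corrections, each witnessed by two membership queries, so hidden resets cost only a polynomial factor. We have not optimized the exponents in Theorem~\ref{thm:normal}, and the algorithms have not been implemented. The argument relies on there being a single fractional part to track, and it remains to be seen whether it has an analogue for several clocks.

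\appendix

\section{Proofs of the Lemmas and Theorems}\label{app:proofs}

\begin{proof}[of Lemma~\ref{lem:hyp}]
The $K$-regions partition $\mathbb{R}_{\ge0}$, so $\Hy$ is a COTA. The equality $\rd y_K=x(s)$ holds in the initial state. Suppose that it holds in $(s,y)$ and that $\Hy$ next reads $\sigma$ at $z\ge y$. Then $v=\rd z_K\ge x(s)$, so the transition is not a dummy. Since $\epsilon\in E$, its target $s'$ satisfies $x(s')=x(s\,(\sigma,v))\in\{0,v\}$. If $x(s')=0$, the clock is reset. Otherwise it keeps the value $z$, and $\rd z_K=v=x(s')$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:ctx}]
(a) Let \eqref{eq:agree} fail at $p$. Query $\out(s_i\alpha_{i+1}\cdots\alpha_p)$ for $i=0,\dots,p$. The first and last values are already known and are different, so two consecutive values differ:
\[
\out(s_{i-1}\alpha_i\,e)\ne\out(s_i\,e),\qquad e=\alpha_{i+1}\cdots\alpha_p .
\]
The old suffixes separate $s_{i-1}\alpha_i$ from all words in $S$ except $s_i$, and $e$ separates it from $s_i$.

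(b) Suppose that $K=\kappa$. We show by induction on $p$ that, after $p$ actions of $\omega$, the target $\A$ has the same clock value as $\Hy$ and is in the location reached by $\alpha_1\cdots\alpha_p$. (This word is valid by \eqref{eq:agree}.) The case $p=0$ is clear. By the claim for $p-1$, the target reads $\sigma_p$ from the same location on both words, at the clock values $z_p$ and $\rd{z_p}_\kappa$ respectively. So it takes the same transition. If this transition resets, then $x(s_p)=0$ by \eqref{eq:agree}, and $\Hy$ resets too. If it does not, then $x(s_p)=\rd{z_p}_\kappa$, so $\Hy$ resets only if $z_p=0$, and both clocks equal $z_p$. This proves the claim.

Hence $\omega$ has in $\A$ the verdict of $\alpha_1\cdots\alpha_\ell$. By \eqref{eq:agree} this is the verdict of $s_\ell$, which is the verdict of $\omega$ in $\Hy$. So $\omega$ is not a counterexample, a contradiction. \qed
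\end{proof}

\begin{proof}[of Theorem~\ref{thm:smart}]
By Lemma~\ref{lem:ctx}(b), $K$ never exceeds $\kappa$. So every word in $S$ leads $\A$ to a state in $Q\times V_\kappa$. Valid words leading to the same state have the same row. Hence $|S|\le N$, and closing the table always terminates. By Lemma~\ref{lem:ctx}(a), each addition to $E$ is followed by an addition to $S$, so $|E|\le N$. There are therefore at most $(N-1)+\kappa$ counterexamples, and the last hypothesis is confirmed by the teacher. It is a COTA by Lemma~\ref{lem:hyp}. The membership queries are counted in Sect.~\ref{sec:complexity}. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:warp}]
(a) Two adjacent slots of $u^\theta$ have total length $1$. So a block of consecutive slots of length $d$ in $u$ has a length $d'$ in $u^\theta$ with $\rd{d'}=d$, and $d'=d^\theta$ if the block ends the word. Every clock value is the length of the block that has elapsed since the last reset, or since the start. By induction along the word, $\A$ takes the same transitions on $u$ and on $u^\theta$, and the final clock value on $u^\theta$ is $x^\theta$.

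(b) Two states with the same location and clock values above $\kappa$ accept the same continuations. If $x>\kappa$, then $x^\theta>\kappa$, and if $x\in\N$, then $x^\theta=x$. By (a), no test marks $u$ in either case. In the remaining case $x\in\{\half,\frac32,\dots,\kappa-\half\}$. The type is then $(q,x)$ itself, and by (a) it determines the verdicts of $ue$ and $u^\theta e$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:B}]
Let $u_i$ lead $\A$ to $(q_i,x_i)$. The last action of $u_i$ is read at the clock value
\[
v_i=x_{i-1}+\rd{z_i}-\rd{y_{i-1}} .
\]
We claim that $\rd{y_i}\le x_i$, and hence $v_{i+1}\ge\rd{z_{i+1}}$. This is clear if $y_i=0$. Otherwise $T$ marks $u_i$, so $x_i\ne0$ by Lemma~\ref{lem:warp}(b). Then $x_i=v_i\ge\rd{z_i}=\rd{y_i}$ by induction.

Take $\lambda_i=(q_i,\rd{x_i}_\kappa,\rd{y_i}_\kappa)\in Q\times V_\kappa\times V_\kappa$ as the location of $\B_T$ after $i$ actions. The data $\lambda_{i-1}$ and $\rd{z_i}_\kappa$ determine $\rd{v_i}_\kappa$. Indeed, if $z_i>\kappa$ or $x_{i-1}>\kappa$, then $v_i>\kappa$, and otherwise these data contain all three terms of $v_i$ exactly. Together with $\sigma_i$, they therefore determine the type of $u_i$. By Lemma~\ref{lem:warp}(b), they also determine whether $T$ marks $u_i$, and thus the reset and $\lambda_i$. This defines transitions whose guards are $\kappa$-regions. Those not used by any run are chosen arbitrarily. A location is accepting if its first component lies in $F$. \qed
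\end{proof}

\begin{proof}[of Lemma~\ref{lem:progress}]
Suppose that no such $i$ and $\theta$ exist. Write $w\sim w'$ if $w$ and $w'$ have the same verdict in $\A$. Say that $\theta\in\Theta$ \emph{fits} a number $y$ if $\rd y^\theta=y$. Every $\theta\in\Theta$ fits an integer, and a non-integer $z_i$ is fitted by $\{z_i\}$ alone. We prove by induction on $i$ that
\begin{equation}\label{eq:inv}
u_i^\theta\,\omega_i\sim\omega\qquad\text{for every $\theta$ that fits } y_i .
\end{equation}
This is trivial for $i=0$. For $i\ge1$, write $u=u_{i-1}$, $y=y_{i-1}$, $z=z_i$ and $(\sigma,t)=(\sigma_i,t_i)$. Let $\theta$ fit $z$. We first find an $\eta$ that fits $y$ such that $u_i^\theta$ and $u^\eta(\sigma,t)$ lead $\A$ to the same state.

\emph{Case $y\in\N$.} The last delay of $u_i$ is $\rd t$, and $\rd t^\theta=t$. By \eqref{eq:warp}, we have $u_i^\theta=u^\eta(\sigma,t)$ with $\eta\in\{\theta,1-\theta\}\subseteq\Theta$, and $\eta$ fits the integer $y$.

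\emph{Case $y\notin\N$.} Take $\eta=\{y\}$. Since $y\ne0$, the set $T$ marks $u$. By Lemma~\ref{lem:warp}(b), $u$ leads $\A$ to a state $(q,x)$ with $x\notin\N$, so $x=p+\rd y$ for an integer $p$. By Lemma~\ref{lem:warp}(a), $u^\eta$ leads to $(q,p+y)$. Thus $\A$ reads the final $\sigma$ in location $q$ at the value $p+z$ on $u^\eta(\sigma,t)$, and at the value $p+\rd z$ on $u_i$. It takes the same transition on both words, say to $q'$. If this transition resets, both words end in $(q',0)$, and otherwise they end in $(q',p+z)$ and $(q',p+\rd z)$ respectively. As $(p+\rd z)^\theta=p+z$, Lemma~\ref{lem:warp}(a) shows that $u_i^\theta$ ends in the same state as $u^\eta(\sigma,t)$.

In both cases the induction hypothesis gives $u_i^\theta\omega_i\sim u^\eta\omega_{i-1}\sim\omega$ for every $\theta$ that fits $z$. If $T$ marks $u_i$, then $y_i=z$, and this is \eqref{eq:inv}. If not, then by our assumption no test $(\theta,\omega_i)$ with $\theta\in\Theta$ marks $u_i$. So the words $u_i^\theta\omega_i$ with $\theta\in\Theta$ all have the same verdict. At least one $\theta$ fits $z$, so this is the verdict of $\omega$, and \eqref{eq:inv} holds again.

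Finally, take $i=\ell$ and a $\theta$ that fits $y_\ell$. Then $\omega\sim u_\ell^\theta\sim u_\ell$ by \eqref{eq:inv} and Lemma~\ref{lem:warp}(a). So $\A$ and $\B_T$ agree on $\omega$, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:normal}]
By Lemma~\ref{lem:progress}, each restart marks a type that was not marked before, and marks are never lost. By Lemma~\ref{lem:warp}(b), there are at most $n\kappa$ restarts. Between two restarts, every answer given to Algorithm~1 is correct for the fixed target $\B_T$. By Lemma~\ref{lem:B} and Theorem~\ref{thm:smart}, it submits at most $N'+\kappa$ hypotheses, each with at most $N'$ locations. Hence Algorithm~2 stops, which it does only when the teacher has confirmed a hypothesis. The membership queries are counted at the end of Sect.~\ref{sec:normal}. \qed
\end{proof}

\end{document}
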